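\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BX}{\mathbb X}\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\RG}{\mathrm G}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}\newcommand{\CP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
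\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A sharp converse theorem for $\RG_2$]{A sharp converse theorem for $\RG_2$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhang showed that, for odd $q$, an irreducible generic cuspidal representation of $\RG_2(\BF_q)$ is determined by its $\GL_1$- and $\GL_2$-twisted gamma factors. We express the $\GL_1$-twisted factors through Gauss sums, in every characteristic. We then prove that they alone determine the generic cuspidal representations if and only if $q\ne3$, and all irreducible generic representations if and only if $q\neq 3,5$. For $q>10^5$, a single gamma factor separates the generic cuspidal representations.
\end{abstract}

\maketitle

\section{Introduction}

A converse theorem says that a generic representation can be recognized from a list of twisted gamma factors, and one wants this list to be as short as possible. For $\GL_n$, twists by $\GL_r$ with $r\le n/2$ are enough once the central character is fixed. This is due to Chai \cite{Ch} and Jacquet--Liu \cite{JL} over $p$-adic fields, and to Nien \cite{N14} for cuspidal representations over finite fields. Over $\BF_q$ one can often do better. Twists by $\GL_1$ suffice for cuspidal representations when $n\le5$ and $q$ is prime (Nien--Zhang \cite{NZ}), and for generic representations when $n<\frac{q-1}{2\sqrt q}+1$ (Yun's appendix to \cite{NZ}). See \cite{ADKT} for recent work on the underlying question about Gauss sums.

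For the split group $\RG_2$ over $k=\BF_q$, Liu and Zhang constructed $\GL_1$- and $\GL_2$-twisted gamma factors and proved the following.

\begin{thm}[{\cite[Theorem 1.3]{LZ}}]\label{thm:LZ}
For odd $q$, an irreducible generic cuspidal representation $\Pi$ of $\RG_2(k)$ is determined by the numbers $\gamma(\Pi\times\chi,\psi)$ and $\gamma(\Pi\times\tau,\psi)$, where $\chi$ runs over the characters of $k^\times$ and $\tau$ over the irreducible generic representations of $\GL_2(k)$.
\end{thm}

Guided by Yun's bound for $\GL_7$, they predicted that the $\GL_2$ twists are unnecessary when $7<\frac{q-1}{2\sqrt q}+1$, that is, for $q\ge149$. We know of no earlier proof of this. The $p$-adic situation is different: for large $p$, Adrian and Stevens \cite{AS} showed that $\RG_2$ requires twists up to $\GL_3$.

We determine exactly when the $\GL_1$ twists suffice. By \cite[\S5.3]{LZ}, the factor $\gamma(\Pi\times\chi,\psi)$ is an explicit sum of values of the Bessel function of $\Pi$. That sum makes sense for all irreducible generic $\Pi$ and all $q$, and we take it as the definition when $\Pi$ is not cuspidal or $q$ is even (\S\ref{subsec:gamma}).

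\begin{thm}\label{thm:main}
Let $q$ be any prime power and let $\Pi,\Pi'$ be irreducible generic representations of $\RG_2(k)$ with
$$\gamma(\Pi\times\chi,\psi)=\gamma(\Pi'\times\chi,\psi)\quad\text{for all characters $\chi$ of $k^\times$.}$$
\begin{enumerate}
\item If $q\ne3,5$, then $\Pi\cong\Pi'$.
\item If $q\neq3$ and $\Pi,\Pi'$ are cuspidal, then $\Pi\cong\Pi'$.
\end{enumerate}
Assertion $(1)$ is false for $q=3$ and $q=5$, and assertion $(2)$ is false for $q=3$.
\end{thm}

Thus the $\GL_2$ twists in Theorem \ref{thm:LZ} are needed over $\BF_3$ and over no other field. For large $q$ we also reach the least possible number of twists.

\begin{thm}\label{thm:one}
Let $q>10^5$ and let $\chi$ be one faithful character of $k^\times$. If $\Pi,\Pi'$ are irreducible generic cuspidal representations of $\RG_2(k)$ with $\gamma(\Pi\times\chi,\psi)=\gamma(\Pi'\times\chi,\psi)$, then $\Pi\cong\Pi'$.
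\end{thm}

This does not extend to all $q\ne3$. It fails for $q=25$, and for $q=16$ no single character, faithful or not, is enough (Proposition \ref{prop:fail}). We do not determine all $q\le10^5$ for which it fails.

Both theorems rest on a formula for the gamma factor as a product of Gauss sums (Theorem \ref{thm:gauss}). For $\GL_n$, such formulas go back to Curtis--Shinoda \cite{CS} and Nien \cite{N17}. For principal series of general groups, Cass, Gu and Zelingher \cite{CGZ} relate special values of Bessel functions to Kloosterman sheaves. We need all generic representations, the cuspidal ones in particular.

Here is an outline of the proofs. For a principal series, the gamma factor is an exponential sum over a geometric crystal of Berenstein--Kazhdan \cite{BeK}, namely Rietsch's mirror \cite{Ri} of the five-dimensional quadric. In characteristic zero, mirrors of quadrics are known to give hypergeometric equations \cite{PRW}. We compare the corresponding complex of sheaves with a hypergeometric complex of the kind studied in \cite{GL,BrK}. The comparison passes to non-split tori because only one simple constituent matters. Katz's theory of hypergeometric sheaves then gives Theorem \ref{thm:main} for $q>17$; the idea of using a cohomological estimate here is Yun's. The remaining fields are treated by hand, with Stickelberger's theorem. There we use the non-vanishing of Dirichlet $L$-values in the way Koblitz and Rohrlich \cite{KR} did for Fermat curves.

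Section \ref{sec:prelim} fixes notation and \S\ref{sec:gauss} proves the Gauss sum formula. Theorem \ref{thm:main} is proved in \S\ref{sec:large} for $q>17$ and in \S\ref{sec:small} for $q\le17$. Theorem \ref{thm:one} is proved in \S\ref{sec:one}. Appendix \ref{sec:matrix} contains a matrix computation.

\section{Gauss sums, gamma factors and parameters}\label{sec:prelim}

\subsection{Notation and Gauss sums}
Let $q=p^f$, $k_d=\BF_{q^d}$, and let $\psi$ be a non-trivial additive character of $k$. For odd $p$, let $\epsilon$ be the quadratic character of $k^\times$. For a character $\theta$ of $k_d^\times$ put $g(\theta)=\sum_{y\in k_d^\times}\theta(y)\psi(\Tr\,y)$, so that $g(1)=-1$.

Let $\BX=\BZ_{(p)}/\BZ$ and $\BX_d=\frac1{q^d-1}\BZ/\BZ$. For $a\in\BX$, let $\fr a\in[0,1)$ be its representative and put $e(a)=e^{2\pi ia}$. Fix a prime $\mathfrak p$ of $\overline\BQ$ above $p$, with Teichm\"uller character $\omega$ and valuation normalized by $\ord(p)=1$. We identify $a\in\BX_d$ with the character $\omega^{-(q^d-1)a}$ of $k_d^\times$; this is compatible with norms. \emph{Throughout, $\eta$ is a character of $k^\times$ and $x\in\BX_1$ is the corresponding element.}

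Let $C\subset\BX$ be a finite multiset with $qC=C$. An orbit of length $d$ of multiplication by $q$ gives a character $\theta$ of $k_d^\times$, up to Frobenius. We let $\fg(C)$ be the product of the numbers $-g(\theta)$ over the orbits in $C$. We use the following classical facts \cite[Chapter 1]{La}.
\begin{enumerate}
\item[(G1)] (Hasse--Davenport) Let $E$ be an \'etale $k$-algebra of degree $n$ with $r$ simple factors. A character $\theta$ of $E^\times$ gives a multiset $C$ of size $n$, and $\sum_{y\in E^\times}\theta(y)\psi(\Tr\,y)=(-1)^r\fg(C)$.
\item[(G2)] $|\fg(C)|^2=q^m$, where $m$ is the number of nonzero elements of $C$.
\item[(G3)] For $v\in\Aut(\BX)=\prod_{\ell\ne p}\BZ_\ell^\times$, the automorphism that fixes the values of $\psi$ and sends $e(a)$ to $e(va)$ for all $a\in\BX$ sends $\fg(C)$ to $\fg(vC)$.
\item[(G4)] (Stickelberger) $\ord\,\fg(C)=\sum_{i=0}^{f-1}\sum_{a\in C}\fr{p^ia}$. If $q=p$ is odd and $\delta(a)=\lfloor p\fr a\rfloor$, the quotient of $\fg(C)$ by $\prod_{a\in C}(\psi(1)-1)^{\delta(a)}/\delta(a)!$ is $\equiv1\bmod\mathfrak p$.
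\end{enumerate}

\subsection{The group \texorpdfstring{$\RG_2$}{G2} and its gamma factors}\label{subsec:gamma}
We follow the notation of \cite{LZ}. The simple roots of $G=\RG_2$ are $\alpha$ (short) and $\beta$ (long), and $\mathbf x_\gamma$ are the root subgroups. The standard Borel subgroup is $TU$ and its opposite is $B^-=U^-T$. The element $t=h(t_1,t_2)$ of $T$ satisfies $(\alpha+\beta)(t)=t_1$ and $\alpha(t)=t_2$. The cocharacters
$$\mu_1(z)=h(z,1),\qquad \mu_2(z)=h(1,z^{-1}),\qquad \mu_3(z)=h(z^{-1},z)$$
have sum zero, and the Weyl group $\{\pm1\}\times S_3$ permutes the $\pm\mu_i$ in the evident way. Put $n(s)=w_{3\alpha+2\beta}(s)$; in \cite{LZ} this element is written $h(s,1)w_1$.

We view $\psi$ as the character of $U(k)$ with $\psi(\mathbf x_\alpha(r))=\psi(\mathbf x_\beta(r))=\psi(r)$ that is trivial on the other root subgroups. For an irreducible representation $\Pi$ of $G(k)$ put
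$$\CB_\Pi(g)=q^{-6}\sum_{u\in U(k)}\psi^{-1}(u)\,\mathrm{tr}\,\Pi(ug),\qquad
\Gamma(\Pi,\eta)=q^5\sum_{s\in k^\times}\CB_\Pi(n(s))\eta(s).$$
Then $\CB_\Pi$ is the normalized Bessel function if $\Pi$ is generic, and is zero otherwise. For odd $q$ and generic cuspidal $\Pi$, the gamma factor of \cite[\S5.3]{LZ} is
$$\gamma(\Pi\times\chi,\psi)=q^{-2}g(\epsilon)^{-1}\,\Gamma(\Pi,\epsilon\chi^{-1}).$$
We use the same formula for all generic $\Pi$. For even $q$ we put $\gamma(\Pi\times\chi,\psi)=q^{-5/2}\Gamma(\Pi,\chi^{-1})$. Conjugation by $T(k)$ shows that changing $\psi$ multiplies $\Gamma(\Pi,\eta)$ by a nonzero number independent of $\Pi$. So for $p=2$ we may and do take $\psi=(-1)^{\Tr_{k/\BF_2}}$.

\subsection{Parameters}\label{subsec:param}
A \emph{parameter} is a multiset
$$A=[a_1,a_2,a_3]:=\{\pm a_1,\pm a_2,\pm a_3\}\subset\BX,\qquad a_1+a_2+a_3=0,\quad qA=A.$$
It determines the triple $(a_i)$ up to order and a common sign, because changing the sign of one $a_i$ preserves the sum only if $a_i=-a_i$. Hence
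\begin{equation}\label{eq:sigma}
qa_i=\pm a_{\sigma(i)}\qquad(i=1,2,3)
\end{equation}
for some $\sigma\in S_3$ and a sign independent of $i$.

Let $S$ be a maximal $k$-torus of $G$ and $\theta$ a character of $S(k)$. Identify $S$ with $T$ by conjugation over some $k_d$. The three characters $\theta\circ\Nm\circ\mu_i$ of $k_d^\times$ define a parameter, and this identifies geometric conjugacy classes of pairs $(S,\theta)$ with parameters. By \cite[Theorem 10.7]{DL}, the Deligne--Lusztig character $R_S(\theta)$ has exactly one generic constituent $\Pi$, which occurs with multiplicity $(-1)^{\mathrm{rank}_kS}$. Moreover this gives a bijection between parameters and irreducible generic representations.

The representation $\Pi$ is cuspidal if and only if the $a_i$ are nonzero and distinct and $A$ is killed by $q+1$, $q^2+q+1$ or $q^2-q+1$. Indeed, this condition says that $S$ is anisotropic and $\theta$ is in general position, and then \cite[Theorem 8.3]{DL} applies. Otherwise $A$ also comes from an isotropic torus.

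\section{Gamma factors for \texorpdfstring{$\RG_2(k)\times\GL_1(k)$}{G2 x GL1} as Gauss sums}\label{sec:gauss}

Call the pair $(A,x)$ \emph{exceptional} if $p$ is odd, $x=\frac12$ and $\frac12\in A$. Put
$$\kappa(\eta)=\eta(4)^{-1}g(\epsilon\eta^{-1})/g(\epsilon)\quad(p\text{ odd}),\qquad \kappa(\eta)=1\quad(p=2).$$

\begin{thm}\label{thm:gauss}
Let $\Pi$ be the irreducible generic representation with parameter $A$.
\begin{enumerate}
\item If $(A,x)$ is not exceptional, then $\Gamma(\Pi,\eta)=\kappa(\eta)\,\fg(A+x)$.
\item If $p$ is odd and $\frac12\in A$, then $|\Gamma(\Pi,\epsilon)|\ge(q-2)q^{5/2}$.
\end{enumerate}
\end{thm}

We use $\overline\BQ_l$-sheaves, where $l\ne p$, and identify $\overline\BQ_l$ with $\BC$. Functors are derived. Artin--Schreier and Kummer sheaves are written $\CL_\psi,\CL_\eta,\CL_\theta$. For a complex $\CC$ on $\Gm\times S$ over $k$, put
$$\widehat\CC(\eta,\theta)=\sum_{s\in k^\times,\ t\in S(k)}\mathrm{tr}(\mathrm{Frob},\CC_{(s,t)})\,\eta(s)\theta(t).$$

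\subsection{The Bessel function as a trace function}
On the space with coordinates $s,m\in\Gm$ and $c_0,\dots,c_3\in\BA^1$, define
\begin{gather*}
H=c_0c_2-c_1^2,\qquad H'=c_2^2+c_1c_3,\qquad \Delta'=c_0m-c_1H,\\
\Delta=m(m+c_1c_2+c_0c_3)-HH'=c_3\Delta'+m^2+mc_1c_2-Hc_2^2 .
\end{gather*}
Let $X$ be the open set $\Delta\neq0$. Define $F:X\to\BA^1$ and $\pi:X\to\Gm\times T$ by
\begin{equation}\label{eq:F}
F=-c_0-\frac{H'}m+\frac{s\Delta'}{\Delta},\qquad \pi=(s,t),\quad t=h\Big(\frac{\Delta}{sm},\frac{m^2}{\Delta}\Big).
\end{equation}
Thus $s,m,\Delta$ are coordinates on $\Gm\times T$, and $m=s\cdot(2\alpha+\beta)(t)$. The next lemma is a geometric form of Curtis' homomorphism \cite{Cu}.

\begin{lem}\label{lem:K}
For each maximal $k$-torus $S$ there is a complex $\CK_S$ on $\Gm\times S$ such that
$$\widehat\CK_S(\eta,\theta)=(-1)^{\mathrm{rank}_kS}\,\eta(-1)\,\Gamma(\Pi,\eta),$$
where $\Pi$ is the generic constituent of $R_S(\theta)$. Any identification of $S$ with $T$ by conjugation over $k_d$ identifies $\CK_S$ with $\pi_!\CL_\psi(F)$ over $k_d$.
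\end{lem}

\begin{proof}
Let $Z_S\subset G\times S$ be the closure of the set of $(g,t)$ with $t$ regular and $g$ conjugate to $t$. Let $\mathcal I_S$ be its intersection complex, normalized to be $\overline\BQ_l$ on the smooth locus. Since $Z_S\to G$ is finite, the direct image of $\mathcal I_S\otimes\CL_\theta$ on $G$ is the intermediate extension of its restriction to the regular semisimple set. So it is Lusztig's induced complex, up to an even shift. The trace function of this complex is $R_S(\theta)$, for all $p$ and $q$; see \cite[Theorem 8.5]{Lu85}, \cite[Theorem 1.14]{Lu90} and \cite[II, Theorem 5.5]{Sh}.

Pull $\mathcal I_S$ back to $\Gm\times U\times S$ by $(s,u,t)\mapsto(un(-s),t)$, tensor with the sheaf of $\psi^{-1}(u)$, take the direct image with compact support to $\Gm\times S$, and apply $[2](1)$. Call the result $\CK_S$. The formula for $\widehat\CK_S$ follows, because non-generic constituents of $R_S(\theta)$ have $\CB=0$.

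For the second assertion we may take $S=T$. The variety $\{(g,B^-y):ygy^{-1}\in B^-\}$ is a small resolution of $Z_T$, where $t$ is the torus part of $ygy^{-1}$. So $\CK_T[-2](-1)$ is the direct image of the sheaf of $\psi^{-1}(u)$ from
$$\{(s,u,B^-y):\ y\,un(-s)\,y^{-1}\in B^-\}.$$
Stratify by writing $y=wu_1$, with $w$ in the Weyl group and $u_1\in U$. If $w\ne1$, choose a simple root $\gamma$ with $w\gamma<0$. Left translation of $u$ by $u_1^{-1}\mathbf x_\gamma(c)u_1$ preserves $s,t,B^-y$ and multiplies $\psi(u)$ by $\psi(c)$. So this stratum contributes zero.

If $w=1$, write $u_1u=v\,\mathbf x_\alpha(c)$, with $v$ in the product of the other five positive root subgroups. As $\mathbf x_\alpha(c)$ commutes with $n(-s)$, the condition reads $vn(-s)\in U^-tu'$ with $u'=u_1\mathbf x_\alpha(-c)$. Also $\psi^{-1}(u)=\psi^{-1}(v)\psi(u')$. The coordinate $c$ is free and contributes $[-2](-1)$. Appendix \ref{sec:matrix} identifies the remaining data with $(X,F,\pi)$.
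\end{proof}

\subsection{A hypergeometric complex}
We work over $\bar k$ for a moment. Call a Kummer sheaf $\CL_\eta\boxtimes\CL_\theta$ of finite order on $\Gm\times T$ \emph{exceptional} if $\CL_\eta$ and one of the $\mu_i^*\CL_\theta$ have order two. By the \emph{constituents} of a complex we mean the simple constituents of all its perverse cohomology sheaves, with multiplicity. Call a complex \emph{negligible} if each constituent $\CP$ satisfies $R\Gamma_c(\CP\otimes\CL)=0$ for every non-exceptional $\CL$. If one term of a distinguished triangle is negligible, the other two have the same non-negligible constituents.

For example, let $p$ be odd and let $\lambda\ne\pm\lambda'$ be short roots with $\lambda\circ\mu_i=1$. Then $s,\lambda,\lambda'$ are coordinates on $\Gm\times T$. For any complex $\CC$ on $\Gm$, the constituents of
\begin{equation}\label{eq:negl}
\CL_\epsilon(s\lambda'(t))\otimes\lambda^*\CC
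\end{equation}
have the same form. By the K\"unneth formula, their twists by $\CL_\eta\boxtimes\CL_\theta$ have no cohomology unless $\CL_\eta$ and $\mu_i^*\CL_\theta$ have order two. So \eqref{eq:negl} is negligible; we say that it has \emph{type} $i$.

For a maximal $k$-torus $S$, the Galois set $\{\pm\mu_i\}$ defines an \'etale algebra $E$ of degree $6$ and a homomorphism $\mu:\mathrm{Res}_{E/k}\Gm\to S$. For $S=T$ it sends $(x_i,y_i)_{i\le3}$ to $\prod\mu_i(x_i/y_i)$. With $y\in\mathrm{Res}_{E/k}\Gm$ and $z\in\Gm$, put
\begin{align*}
\rho(y,z)&=(-\Nm(y)/4z,\ \mu(y)),&\CG_S&=\rho_!\big(\CL_\psi(\Tr\,y+z)\otimes\CL_\epsilon(z)\big)&&(p\text{ odd}),\\
\rho(y)&=(\Nm(y),\ \mu(y)),&\CG_S&=\rho_!\CL_\psi(\Tr\,y)&&(p=2).
\end{align*}
Let $g_0=g(\epsilon)$ for odd $p$ and $g_0=1$ for $p=2$. By (G1),
\begin{equation}\label{eq:Ghat}
\widehat\CG_S(\eta,\theta)=\pm g_0\,\eta(-1)\kappa(\eta)\,\fg(A+x),
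\end{equation}
where the sign depends only on $S$ and is $+$ for $S=T$.

\begin{lem}\label{lem:G}
Over $\bar k$, the complex $\CG_T$ has exactly one non-negligible constituent.
\end{lem}

\begin{proof}
There is at least one, since $\widehat\CG_T(1,1)\ne0$. Let $p$ be odd. After a translation, $\rho:\Gm^7\to\Gm\times T$ is a homomorphism. It is surjective on cocharacters, so it is a trivial bundle under a torus $K$. Let $j:K\to\BA^7$ be the inclusion. By base change, $\CL_\epsilon(z)\otimes\rho^*\CG_T$ is, up to shift, the restriction to $\Gm^7$ of the Fourier transform of the perverse sheaf $j_!\CL_\epsilon(z)[4]$. The Fourier transform and $\rho^*[4]$ are exact on perverse sheaves and preserve simplicity (\cite[\S1.3]{Lau}, \cite[\S4.2]{BBD}).

Apart from the intermediate extension, each constituent of $j_!\CL_\epsilon(z)[4]$ is supported on $\overline K\setminus K$. On $\overline K$ we have $z=\prod x_iy_i$. So such a constituent is supported on some $\{z=x_i=0\}$ or $\{z=y_i=0\}$, and its Fourier transform is constant in these two coordinates. Suppose it gives a constituent $\CP$ of $\CG_T$. In the two coordinates, $\rho^*(\CP\otimes(\CL_\eta\boxtimes\CL_\theta))$ is then given by the Kummer sheaves of $\epsilon\eta^{-1}$ and $\eta\cdot(\theta\circ\mu_i)^{\pm1}$. Its cohomology vanishes unless both are trivial. As $\rho$ is a trivial bundle, $\CP$ is negligible.

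For $p=2$ the argument is the same, but $K$ is closed in $\BA^6$ because $\prod x_iy_i=1$ on it. So there is only one constituent.
\end{proof}

\subsection{The split torus}

\begin{lem}\label{lem:split}
Over $\bar k$, the complexes $\CK_T$ and $\CG_T$ have the same non-negligible constituents. Moreover $\widehat\CG_T(\eta,\theta)=g_0\widehat\CK_T(\eta,\theta)$ for non-exceptional $(\eta,\theta)$.
\end{lem}

\begin{proof}
Where $\Delta'\ne0$ we may replace the coordinate $c_3$ by $\Delta$, and then
\begin{equation}\label{eq:F2}
F=-c_0+\frac{c_1m-c_2H}{\Delta'}-\frac{c_1\Delta}{m\Delta'}+\frac{s\Delta'}\Delta .
\end{equation}
We cut $X$ into five strata and compute their contributions to $\pi_!\CL_\psi(F)$.

(i) $c_0=c_1=0$. Here $\alpha(t)=1$, the coordinates $c_2,c_3$ are free, and $F=-c_2^2/m$. Integration over $c_2$ gives zero if $p=2$. If $p$ is odd it gives $\CL_\epsilon(m)$, up to a constant complex, so the contribution has type $1$.

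(ii) $c_1=0$, $c_0\ne0$. Here $F=c_0((\alpha+\beta)(t)^{-1}-1)-c_2^2/m$. As in (i), the contribution is zero or has type $2$.

(iii) $c_1\neq0$, $\Delta'=0$. Here $\pi$ does not involve $c_3$, and $F$ is linear in $c_3$ with slope $-c_1/m$. The contribution is zero.

(iv) $c_1\ne0$, $c_0=0$. Here $\Delta'=c_1^3$, and \eqref{eq:F2} is linear in $c_2$ with slope $1/c_1$. The contribution is zero.

(v) $c_0c_1\Delta'\ne0$. This stratum is a torus with coordinates $s,m,\Delta,\Delta',c_0,c_1$. Make the invertible monomial substitution
$$x_1=-c_0,\quad y_1=\frac{s\Delta'}\Delta,\quad x_2=-\frac{c_1\Delta}{m\Delta'},\quad y_2=\frac{c_1}{c_0},\quad b=\frac m{c_1^2},\quad r=-\frac{c_0m}{\Delta'}.$$
From $c_0(c_1m-c_2H)=c_1\Delta'-H^2$ and $1+r=-c_1H/\Delta'$ we get
\begin{equation}\label{eq:chart}
\begin{gathered}
F=x_1+y_1+x_2+y_2+b(1+r)^2/r,\\
s=bx_1y_1x_2y_2,\qquad t=\mu_1(x_1/y_1)\,\mu_2(x_2/y_2)\,\mu_3(r).
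\end{gathered}
\end{equation}

If $p=2$, then $\rho$ factors through (v) by $(b,r)=(x_3y_3,x_3/y_3)$. This map is a universal homeomorphism and pulls $b(1+r)^2/r$ back to $(x_3+y_3)^2$. Since $\CL_\psi(u^2)\cong\CL_\psi(u)$, the contribution of (v) is $\CG_T$.

If $p$ is odd, then $\rho$ factors through (v) by $(b,r)=(-x_3y_3/4z,\,x_3/y_3)$, with fibre coordinate $y_3\in\Gm$. We have $\CL_\epsilon(z)\cong\CL_\epsilon(-br)$ and
$$x_3+y_3+z=\frac{b(1+r)^2}r-\frac r{4b}\Big(y_3-\frac{2b(1+r)}r\Big)^2 .$$
So integration over $y_3\in\BA^1$ gives $\CL_\psi(F)$ tensored with a one-dimensional constant complex of trace $g(\epsilon)$. The added locus $y_3=0$ contributes $\pi_!(\CL_\psi(x_1+y_1+x_2+y_2)\otimes\CL_\epsilon(-br))$. This has type $3$, because $s\alpha(t)=br\,x_1y_1y_2^2$ and $(2\alpha+\beta)(t)=x_1y_2/(y_1x_2)$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}
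(1) A simple perverse sheaf on $\Gm\times S$ over $k$ is geometrically a direct sum of Frobenius conjugates of a simple one, and Frobenius preserves negligibility. By Lemmas \ref{lem:K}, \ref{lem:G} and \ref{lem:split}, each of $\CK_S$ and $\CG_S$ therefore has exactly one non-negligible constituent over $k$. These two constituents are geometrically simple and geometrically isomorphic. By Schur's lemma their trace functions are proportional. The other constituents contribute nothing to $\widehat\CK_S$ and $\widehat\CG_S$ at non-exceptional $(\eta,\theta)$. So \eqref{eq:Ghat} gives
$$\Gamma(\Pi,\eta)=c_S\,\kappa(\eta)\,\fg(A+x)$$
for all non-exceptional $(\eta,\theta)$, with $c_S$ depending only on $S$. For $\eta=1$ and $\theta=1$, neither $\Pi$ nor $A$ depends on $S$. Hence $c_S=c_T$, and $c_T=1$ by Lemma \ref{lem:split}.

(2) Suppose first that exactly one $a_i$ equals $\frac12$. Identify $S$ with $T$ over $k_d$ so that $i=3$. Only the stratum (v) contributes to $R\Gamma_c(\CK_S\otimes(\CL_\epsilon\boxtimes\CL_\theta))$. In \eqref{eq:chart} the Kummer sheaf in the variables $b,r$ is $\CL_\epsilon(br)$, so the locus $r=-1$ contributes zero. Elsewhere we replace $b$ by $b(1+r)^2/r$. By K\"unneth, the cohomology is the tensor product of five lines of weight one, given by non-trivial Gauss sums, with $H_c^*(\BA^1\setminus\{0,-1\})$. So Frobenius over $k$ has three eigenvalues, of absolute values $q^{7/2},q^{5/2},q^{5/2}$. The bound follows.

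Otherwise $A=[\frac12,0,\frac12]$, and we may take $S=T$ and $\theta(h(t_1,t_2))=\epsilon(t_1)$. Only (i) and (v) contribute to $\widehat\CK_T(\epsilon,\theta)$. They give $\epsilon(-1)qg(\epsilon)$ times $(q-1)^2$ and $q-2$ respectively. Thus $|\Gamma(\Pi,\epsilon)|=q^{3/2}(q^2-q-1)\ge(q-2)q^{5/2}$. \qed

\section{Proof of Theorem \ref{thm:main} when \texorpdfstring{$q>17$}{q>17}}\label{sec:large}

For parameters $A,A'$, write $A\sim A'$ if $\fg(A+x)=\fg(A'+x)$ for all $x\in\BX_1$. In that case $A\cap\BX_1=A'\cap\BX_1$ as multisets by (G2), and $vA\sim vA'$ for all $v\in\Aut(\BX)$ by (G3). We call the parameters $vA$ the \emph{conjugates} of $A$.

\begin{lem}\label{lem:reduce}
Let $q\ne3$. If $\Gamma(\Pi,\eta)=\Gamma(\Pi',\eta)$ for all $\eta$, then the parameters of $\Pi,\Pi'$ satisfy $A\sim A'$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:gauss}(1), only odd $q$ and $x=\frac12$ need attention. If $\frac12\notin A$, then $|\Gamma(\Pi,\epsilon)|=q^{5/2}$. As $q\geq5$, Theorem \ref{thm:gauss}(2) shows that $\frac12$ lies in both parameters or in neither. If it lies in neither, we are done. If $\frac12\in A$, then $A=\{\frac12,\frac12\}\cup\{\pm a,\frac12\pm a\}$ for some $a$, so $\fg(A+\frac12)=\fg(A)/g(\epsilon)^2$. The same holds for $A'$, and the equality at $x=\frac12$ follows from the equality at $x=0$.
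\end{proof}

\begin{prop}\label{prop:katz}
Let $C,C'\subset\BX$ be disjoint $q$-stable multisets of size $n\ge2$, each with sum zero. Put $R(x)=q^{-n}\fg(C+x)\overline{\fg(C'+x)}$. Then
$$\Big|\frac1{q-1}\sum_{x\in\BX_1}R(x)\Big|\le\frac{n-2}{\sqrt q}+\frac1q .$$
\end{prop}

\begin{proof}
Let $(E,\theta)$ and $(E',\theta')$ correspond to $C$ and $C'$ as in (G1). The average equals
$$\pm q^{-n}\sum_{\Nm y=\Nm y'}\theta(y)\overline{\theta'(y')}\,\psi(\Tr\,y-\Tr\,y').$$
This sum is the trace of Frobenius on the cohomology of a rank one sheaf on a torus. Over a splitting field of $E$ and $E'$, that cohomology is the stalk at $1$ of Katz's hypergeometric sheaf of type $(n,n)$ with characters $C,C'$.

We recall \cite[Theorem 8.4.2]{Ka}. Since $C$ and $C'$ are disjoint, this sheaf is lisse of rank $n$ and pure of weight $2n-1$ on $\Gm\setminus\{1\}$, and its stalk at $1$ is the space of inertia invariants. Inertia at $1$ acts by a tame pseudo-reflection whose determinant is given by $\sum C'-\sum C$. Here the determinant is trivial, so there are $n-2$ unipotent Jordan blocks of size one and one of size two. By \cite[Th\'eor\`eme 1.8.4]{De}, the stalk has $n-2$ eigenvalues of weight $2n-1$ and one of weight $2n-2$.
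\end{proof}

\begin{cor}\label{cor:large}
Let $q\ge7$, $A\sim A'$ and $A\ne A'$. Then $q\le17$, the multisets $A$ and $A'$ are disjoint, and neither meets $\BX_1$.
\end{cor}

\begin{proof}
Remove the common part of $A$ and $A'$. What remains are disjoint multisets $C,C'$, stable under $q$ and $-1$, which do not meet $\BX_1$. So their size is $n\in\{2,4,6\}$, and $R(x)=1$ for all $x$. Proposition \ref{prop:katz} gives $q-1\le(n-2)\sqrt q$. For $q\ge7$ this forces $n=6$ and $q\le17$.
\end{proof}

Together with Lemma \ref{lem:reduce}, this proves Theorem \ref{thm:main} for $q>17$.

\section{Proof of Theorem \ref{thm:main} when \texorpdfstring{$q\le17$}{q<=17}}\label{sec:small}

Put
$$\nu(A,x)=\sum_{i=0}^{f-1}\#\{a\in A:\fr{p^ia}<\fr{p^ix}\}.$$
By (G4), $\ord\,\fg(A-x)-\ord\,\fg(A)=\nu(A,x)-6\sum_i\fr{p^ix}$. Hence
\begin{equation}\label{eq:nu}
A\sim A'\ \Longrightarrow\ \nu(vA,x)=\nu(vA',x)\quad\text{for all }v\in\Aut(\BX),\ x\in\BX_1.
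\end{equation}

Call $A$ \emph{cubic} if it is not killed by $q^2-1$. Then $\sigma$ in \eqref{eq:sigma} is a $3$-cycle, and $A=\{\pm a,\pm qa,\pm q^2a\}$, where the order $N>3$ of $a$ divides $q^2\pm q+1$. For $q\le17$ the numbers $q^2\pm q+1$ are squarefree. A prime $\ell\ne3$ dividing $N$ is $\equiv1\bmod3$ and does not divide $q^2-1$, and the six elements of $A$ have distinct $\ell$-components. The only possibility with $N=7$ is $A_7=[1,2,4]/7$.

Call $A$ \emph{quadratic} if it is not cubic and does not meet $\BX_1$. Then $qa_i=-a_{\sigma(i)}$ with $\sigma^2=1$. So either $A$ is killed by $q+1$, or it has the form
$$A(n)=[n,-qn,(q-1)n]/(q^2-1).$$

\subsection{Cubic parameters}
Let $N_1$ be squarefree and prime to $p(q-1)$, and put $M=N_1(q-1)$. On $\BQ(e(1/M))$ define $P=\prod_{\ell\mid N_1}(1-E_\ell)$, where $E_\ell$ is the average over the factor $(\BZ/\ell)^\times$ of the Galois group.

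\begin{lem}\label{lem:trace}
Let $q\ge5$ and $A\sim A'$. Let $A_1\subset A$ and $A_1'\subset A'$ consist of the elements of order divisible by $N_1$, and assume that these are killed by $M$. Then $P\sum_{a\in A_1}e(a)=P\sum_{a\in A_1'}e(a)$.
\end{lem}

\begin{proof}
Put $D(n)=\sum_Ae(na)-\sum_{A'}e(na)$, and define $D_1(n)$ in the same way from $A_1,A_1'$. Let $\lambda$ be a character modulo $M$ of conductor divisible by $N_1$, and let $c_\lambda$ be the mean of $\bar\lambda(v)D_1(v)$ over the units $v$. We must show that $c_\lambda=0$. We may assume $\lambda(-1)=\lambda(q)=1$. Since $q\ge5$, the class of $p$ has order $f$ in $(\BZ/(q-1))^\times/\{\pm1\}$. So there is an odd character $\lambda'$ modulo $q-1$ with $\lambda\lambda'(p)=1$.

Apply (G4) to $\fg(vA+x)=\fg(vA'+x)$. The elements of $\BX_1$ cancel. For the others we use the Fourier series of $\fr y-\frac12$. As $A$ and $A'$ are stable under $-1$, we get
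$$\sum_{i=0}^{f-1}\sum_{n\ge1}\frac{D(np^iv)}n\,\sin(2\pi np^ix)=0\qquad(x\in\BX_1).$$
Every odd function of period $q-1$ is a linear combination of the functions $n\mapsto\sin(2\pi nx)$. So we may replace the sine by $\lambda'(np^i)$. Now average against $\bar\lambda(v)$. Only the elements of $A_1,A_1'$ and the $n$ prime to $M$ survive, and we obtain $fL(1,\lambda\lambda')c_\lambda=0$. The character $\lambda\lambda'$ modulo $M$ is odd, so $L(1,\lambda\lambda')\ne0$.
\end{proof}

\begin{prop}\label{prop:cubic}
Let $5\le q\le17$ and let $A\ne A_7$ be cubic. If $A\sim A'$, then $A=A'$.
\end{prop}

\begin{proof}
Let $N_1$ be the largest divisor of $N$ prime to $q-1$, so $N=N_1$ or $3N_1$. If $A'$ is cubic and its corresponding number is a proper multiple of $N_1$, interchange $A$ and $A'$. Lemma \ref{lem:trace} now applies with $A_1=A$. Either $A_1'$ is empty, or $A_1'=A'$ is cubic with the same $N_1$.

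If $N=21$, then $P\sum_Ae(a)=\pm\sqrt{21}/2$, and the sign distinguishes the two parameters of order $21$. For $A_1'=A_7$ or $\emptyset$ the value is $0$. So $A=A'$.

Otherwise $N$ has a prime factor $\ell\ge13$. Write $a_r$ for the $r$-primary component of $a$. Then $Pe(a)=\prod_r\xi_r(a_r)$, where $\xi_r(y)=e(y)+\frac1{r-1}$ for $r\mid N_1$, and $\xi_3(y)=e(y)$ if $3\nmid N_1$. The factors lie in linearly disjoint fields. For $r\mid N_1$, the only linear relation among the $\xi_r(y)$, $y\neq0$, is that their sum vanishes. It follows that $\xi(a)=\prod_{r\ne\ell}\xi_r(a_r)$ is nonzero and determines $a-a_\ell$. It also follows from Lemma \ref{lem:trace} that
$$c=\sum_{a\in A,\ a_\ell=y}\xi(a)-\sum_{a\in A_1',\ a_\ell=y}\xi(a)$$
is the same for all $y$ of order $\ell$. Each of the two sums has at most one term.

If $c=0$, then $A$ meets $A'$, so $A=A'$. If $c\ne0$, then $\ell=13$, $A_1'=A'$, and each $y$ occurs exactly once. Thus $\xi(a)=c=-\xi(a')$ for all $a\in A$ and $a'\in A'$. From $\xi(a)=\xi(-a)$ we get $a=a_\ell$, and likewise $a'=a'_\ell$. Then $1=c=-1$, which is absurd.
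\end{proof}

In \S\S\ref{subsec:16} and \ref{subsec:primes} we suppose that $A\sim A'$ and $A\neq A'$, and derive a contradiction. By Corollary \ref{cor:large} and Proposition \ref{prop:cubic}, $A$ and $A'$ are disjoint, and we may assume that $A$ is quadratic and that $A'$ is quadratic or equal to $A_7$.

\subsection{The case \texorpdfstring{$q=16$}{q=16}}\label{subsec:16}
A parameter of odd order is determined by $\Sigma=\sum_Ae(a)$. Indeed, put $z=\sum_ie(a_i)$. Then $\Sigma=z+\bar z$ determines its Galois conjugate $\sum_Ae(2a)=\Sigma^2-2\Sigma-2z\bar z$. Hence it determines $\{z,\bar z\}$, and the $e(a_i)$ are the roots of $Y^3-zY^2+\bar zY-1$.

Every element of a quadratic parameter has order divisible by $17$. Apply Lemma \ref{lem:trace} with $N_1=17$ and group the terms by their $17$-component $y$, as above. At most $12$ of the $16$ values of $y$ occur, so the common coefficient is zero. Thus $\sum_Ae(a)=\sum_{A_1'}e(a)$. If $A'$ is quadratic, this gives $A=A'$. If $A'=A_7$, it gives $\Sigma=0$, so $A=[0,1,2]/3$, which is not quadratic.

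\subsection{The cases \texorpdfstring{$q=7,11,13,17$}{q=7,11,13,17}}\label{subsec:primes}
By \eqref{eq:nu}, $A$ and $A'$ have equally many elements in each interval $(\frac j{q-1},\frac{j+1}{q-1})$.

Suppose first that $A'=A_7$ is cubic, so that $q=11$ or $17$. All conjugates of $A$ are then equivalent to $A$. By the quadratic case treated below they are equal to $A$, so the order $d$ of any element of $A$ has $\varphi(d)\le6$ and divides $q^2-1$. For $q=11$, the only such element in the interval containing $\frac37$ is $\frac5{12}$. For $q=17$, the only one in the interval containing $\frac27$ is $\frac5{18}$. So $\frac1{q+1}\in A$, whereas $A_7$ has no element in the first interval.

Now let $A$ and $A'$ be quadratic. Choose real representatives $0<a_1\le a_2\le a_3<1$ with sum $1$, and take $\sigma=1$ if possible. The numbers $m_i=qa_i+a_{\sigma(i)}$ are integers with sum $q+1$, and together with $\sigma$ they determine $A$. Call $m_i$ a \emph{fixed value} if $\sigma(i)=i$; then $a_i=m_i/(q+1)$. Since $(q-1)a_i=m_i-(a_i+a_{\sigma(i)})$, we have $\lceil(q-1)a_i\rceil=m_i$, with one exception: if $\sigma(3)=3$ and $a_3>\frac12$, then $\lceil(q-1)a_3\rceil=m_3-1$.

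The three smallest elements of $A$ are $a_1$, $a_2$ and $\min(a_3,1-a_3)$. So $A$ and $A'$ have the same $m_1,m_2$, hence the same $m_3$. By disjointness they have no fixed value in common. In particular $\sigma$ and $\sigma'$ are transpositions. Both fixed values are at most $\frac{q-1}2$. Indeed $\frac12$ is in neither parameter, and a fixed value $m_3>\frac{q+1}2$ would put $1-a_3$ and $1-a_3'$ in different intervals. All of this applies to every conjugate pair $vA,vA'$.

Write $A=A(n)$, $A'=A(n')$, $d=\gcd(n,q^2-1)$ and $d'=\gcd(n',q^2-1)$. Suppose that $d<q$. After conjugation we may take $n=d$. Then the $m_i$ are $1,d,q-d$, and the fixed value of $A$ is $d$. That of $A'$ is neither $d$ nor $q-d$, since $q-d>\frac{q-1}2$. So it is $1$, and $d>1$. Solving $qb+b'=d$ and $qb'+b=q-d$ gives $A'=A((q+1)d-q)$. Therefore
$$d'=\gcd(2d-1,\,q-1)<q.$$
By symmetry, $d'>1$ and $d=\gcd(2d'-1,q-1)$. So $d$ and $d'$ are coprime odd divisors of $q-1$, both greater than $1$. This is impossible for $q-1=6,10,12,16$.

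Thus $d,d'>q$. The orders of $n/(q^2-1)$ and $n'/(q^2-1)$ are then less than $q$ and divide neither $q-1$ nor $q+1$. For $q=7$ there is no such order. For $q=11,13,17$ the order must be $8,8,12$ respectively. The units modulo this order are $\pm1,\pm q$, so $A=A'$, a contradiction.

\subsection{The cases \texorpdfstring{$q=2,4,8,9$}{q=2,4,8,9}}
For $q=2$ the parameters are $[0,0,0]$, $[0,1,2]/3$, $[1,1,1]/3$ and $A_7$. Their values $\fg(A)$ are $1,4,-8,8$, which are distinct.

For $q=4$ it is enough to separate the parameters not contained in $\BX_1$. For $q=8,9$ it is enough to separate the quadratic ones, together with $A_7$ when $q=9$. Table \ref{table} lists all of these, one conjugacy class in each row, with the values of $\nu(A)=\nu(A,\frac1{q-1})$. These are obtained by counting. For example, for $q=9$ we have $A(1)=\{1,8,9,71,72,79\}/80$ and $3A(1)=\{3,24,27,53,56,77\}/80$. Three numerators in the first set are below $10$, and three in the second are below $30$, so $\nu=6$.

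\begin{table}[ht]
$$\begin{array}{|c|l|l|}
\hline
q&\text{conjugate parameters}&\nu\\ \hline
4&[0,1,4]/5,\ [0,2,3]/5&10,6\\
&[1,4,10]/15,\ [2,5,8]/15&6,4\\
&[1,1,3]/5,\ [1,2,2]/5&7,5\\
&[1,3,11]/15,\ [2,6,7]/15&8,4\\
&[1,3,9]/13,\ [2,5,6]/13&8,4\\
&[1,4,16]/21,\ [2,8,11]/21&8,4\\
&A_7&6\\ \hline
8&[1,1,7]/9,\ [2,2,5]/9,\ [1,4,4]/9&9,4,8\\
&[1,2,6]/9,\ [2,3,4]/9,\ [1,3,5]/9&6,4,7\\
&[1,1,1]/3&3\\
&A(n),\ n=3,6,12&7,5,4\\
&A(n),\ n=1,2,4,5,10,11,13,19,20&11,5,7,8,6,4,4,7,4\\ \hline
9&[1,1,8]/10,\ [3,3,4]/10&4,3\\
&[1,3,6]/10,\ [1,2,7]/10&4,3\\
&[1,2,2]/5,\ [1,1,3]/5&2,1\\
&A(n),\ n=4,12&4,1\\
&A(n),\ n=2,6,14,22&3,4,2,1\\
&A(n),\ n=1,3,7,11,13,21,23,31&6,4,4,3,1,4,3,3\\
&A_7&2\\ \hline
\end{array}$$
\caption{The values of $\nu$ for $q=4,8,9$}\label{table}
\end{table}

Let $A\sim A'$ with $A\ne A'$. In each row the largest value occurs only once. So \eqref{eq:nu} shows that $A$ and $A'$ lie in different rows, and that these rows have the same set of values. For $q=8$ there are no such rows. For $q=9$ we may conjugate the pair to $[1,1,8]/10$ and $[1,3,6]/10$; these are not disjoint, contrary to Corollary \ref{cor:large}. For $q=4$, the three rows with values $8,4$ remain. A unit $v$ with $v\equiv2\bmod13$ and $v\equiv1\bmod105$ moves only the row with denominator $13$. A unit $v$ with $v\equiv7\bmod15$ and $v\equiv1\bmod91$ moves only the one with denominator $15$. Either way \eqref{eq:nu} is violated.

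\subsection{The cases \texorpdfstring{$q=3,5$}{q=3,5}}\label{subsec:35}
Let $q=3$. The parameters $[1,3,9]/13$ and $[2,5,6]/13$ are cuspidal and do not contain $\frac12$. For either one, $\fg(A+x)=g(\theta)g(\theta^{-1})=27\,\theta(-1)$, where $\theta$ is the product of $\eta\circ\Nm$ with a character of $k_3^\times$ of order $13$. This equals $27\eta(-1)$. So the two representations have the same gamma factors, and both assertions of Theorem \ref{thm:main} fail.

Let $q=5$. A cuspidal parameter is either cubic or equal to $[1,2,3]/6$. The latter contains $\frac12$, and $A_7$ does not. With Proposition \ref{prop:cubic}, this proves assertion (2).

To see that (1) fails, take $A=A_7$ and $A'=[1,4,7]/12$, and put $r_x=\fg(A+x)/\fg(A'+x)$. The ratio does not depend on $\psi$, and both parameters are fixed by $\Aut(\BX)$. So $r_x\in\BQ(\sqrt{-1})$. Also $|r_x|=1$, and $r_x$ is a unit away from $5$. The digits $\delta(a+x)$ of (G4) are as follows.
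$$\begin{array}{|c|c|c|c|}\hline
&x=0&x=1/4&x=1/2\\ \hline
A&0,1,2,2,3,4&0,1,2,3,4,4&0,1,1,3,3,4\\
A'&0,1,2,2,3,4&0,1,2,3,4,4&0,0,2,2,4,4\\ \hline
\end{array}$$
In each column the sums agree, and the products of the factorials agree modulo $5$. So $r_x$ is a fourth root of unity that is $\equiv1\bmod\mathfrak p$, and hence $r_x=1$. The case $x=\frac34$ follows by (G3). Neither parameter contains $\frac12$, so the gamma factors agree. The proof of Theorem \ref{thm:main} is complete. \qed

\section{A converse theorem with one twist}\label{sec:one}

\subsection{The number of coincidences}

\begin{prop}\label{prop:count}
Let $\Pi\not\cong\Pi'$ be irreducible generic representations of $\RG_2(k)$. Then $\gamma(\Pi\times\chi,\psi)=\gamma(\Pi'\times\chi,\psi)$ for at most $3q^{3/4}$ characters $\chi$.
\end{prop}

\begin{proof}
Remove the common part of the two parameters to get $C,C'$ as in Proposition \ref{prop:katz}, with $n\le6$. Then $|R(x)|\le1$. If the gamma factors agree at $x\ne\frac12$, then $\fg(C+x)=\fg(C'+x)$. By (G2) and disjointness, $-x\notin C\cup C'$, so $R(x)=1$. Let $\tau$ be the proportion of $x\in\BX_1$ with $R(x)=1$.

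Repeating $C$ and $C'$ $j$ times, we see that the mean of $R^j$ has absolute value at most $6j/\sqrt q$. The function $L+2\,\mathrm{Re}\sum_{j=1}^{L-1}(L-j)z^j$ equals $|1+z+\dots+z^{L-1}|^2$ on the unit circle. Being harmonic, it is nonnegative on the unit disc. Averaging it at $z=R(x)$ gives
$$\tau L^2\le L+2(L^3-L)/\sqrt q .$$
Take $L=\lfloor q^{1/4}\rfloor\ge q^{1/4}/2$. Then $1/L+2L/\sqrt q\le3q^{-1/4}$, so $\tau\le3q^{-1/4}-2q^{-3/4}$. The number of characters in question is at most $(q-1)\tau+1\le3q^{3/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Cuspidal parameters are killed by $N=(q+1)(q^2+q+1)(q^2-q+1)$, and $\gcd(N,q-1)$ divides $6$. So every unit $u$ modulo $q-1$ lifts to some $v\in\Aut(\BX)$ with $v\equiv\pm1\bmod N$. Such a $v$ fixes both parameters. By Theorem \ref{thm:gauss}(1) and (G3), equality of the gamma factors at $\chi\ne1$ therefore implies equality at every $\chi^u$. By Proposition \ref{prop:count}, it remains to check that $\varphi(q-1)>3q^{3/4}$.

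Put $m=q-1\ge10^5$. If $m$ has at most seven prime factors, then
$$\varphi(m)/m^{3/4}\ge10^{5/4}\prod_{\ell\le17}(1-1/\ell)>3.2 .$$
If it has more, then $\varphi(m)/m^{3/4}\ge\prod_{\ell\mid m}\ell^{1/4}(1-1/\ell)\ge\prod_{\ell\le17}\ell^{1/4}(1-1/\ell)>4$. In both cases $\varphi(m)>3q^{3/4}$. \qed

\subsection{Two fields where one twist is not enough}

\begin{prop}\label{prop:fail}
Let $q=16$ and let $\chi$ be arbitrary, or let $q=25$ and let $\chi$ be faithful. Then there are irreducible generic cuspidal representations $\Pi\not\cong\Pi'$ with $\gamma(\Pi\times\chi,\psi)=\gamma(\Pi'\times\chi,\psi)$.
\end{prop}

\begin{proof}
If $q=16$ and $3x=0$, take $A=[1,2,14]/17$ and $A'=4A$. Then $A'+x=4(A+x)$, and our Gauss sums are invariant under $\theta\mapsto\theta^2$.

In the other cases $x$ has order $5$ or $15$ ($q=16$), or order $24$ ($q=25$). Take $A=[1,3,9]/13$ and $A'=2A$. Since $p$ is not a square modulo $13$,
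$$\nu(A,x)-\nu(A',x)=\sum_{i=0}^{f-1}(-1)^i\sum_{0<j<13\fr{p^ix}}\Big(\frac j{13}\Big).$$
For $x=\frac1{15},\frac15,\frac1{24},\frac7{24}$ the inner sums are $(0,1,1,0)$, $(0,1,0,-1)$, $(0,0)$ and $(1,1)$. So the difference vanishes, and the other $x$ of these orders are obtained by multiplying by $\pm p^i$. Hence all conjugates of $\fg(A+x)/\fg(A'+x)$ are units of absolute value $1$, and this ratio is a root of unity. It lies in $\BQ(e(x),\sqrt{13})$, so its order is prime to $13$. Its numerator and denominator are both congruent to $g(\eta)^6$ modulo the primes above $13$. Therefore it equals $1$. All four parameters used are cuspidal by \S\ref{subsec:param}.
\end{proof}

\appendix
\section{A matrix computation in \texorpdfstring{$\RG_2$}{G2}}\label{sec:matrix}

We use the seven-dimensional representation of \cite[Appendix B]{LZ}, which is defined over $\BZ$. We order its basis $e_1,\dots,e_7$ by the weights $2\alpha+\beta,\ \alpha+\beta,\ \alpha,\ 0,\ -\alpha,\ -\alpha-\beta,\ -2\alpha-\beta$. In terms of matrix units,
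\begin{align*}
\mathbf x_\alpha(r)&=1+r(-E_{12}-2E_{34}+E_{45}-E_{67})-r^2E_{35},&\mathbf x_\beta(r)&=1+r(E_{23}-E_{56}),\\
\mathbf x_{\alpha+\beta}(r)&=1+r(E_{13}-2E_{24}+E_{46}+E_{57})-r^2E_{26},&\mathbf x_{3\alpha+\beta}(r)&=1+r(E_{15}+E_{37}),\\
\mathbf x_{2\alpha+\beta}(r)&=1+r(-2E_{14}-E_{25}+E_{36}-E_{47})+r^2E_{17},&\mathbf x_{3\alpha+2\beta}(r)&=1+r(E_{16}+E_{27}).
\end{align*}
So $\psi(u)=\psi(u_{23}-u_{12})$ for $u\in U$. Let
$$v=\mathbf x_\beta(c_0)\,\mathbf x_{\alpha+\beta}(c_1)\,\mathbf x_{2\alpha+\beta}(c_2)\,\mathbf x_{3\alpha+\beta}(c_3)\,\mathbf x_{3\alpha+2\beta}(m-c_1c_2),$$
and put $m'=m+c_1c_2+c_0c_3$. The first two rows of $v$ are
$$\begin{pmatrix}1&0&c_1&-2c_2&c_3&m&H'\\0&1&c_0&-2c_1&-c_2&H&m'\end{pmatrix}.$$
The element $n(-s)$ sends $e_1,e_2,e_3$ to $e_6/s,\ e_7/s,\ e_3$. So the upper left $2\times3$ block of $vn(-s)$ is
$$\begin{pmatrix}m/s&H'/s&c_1\\H/s&m'/s&c_0\end{pmatrix}.$$
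The leading minors $m/s$ and $\Delta/s^2$ belong to the fundamental weights $2\alpha+\beta$ and $3\alpha+2\beta$. Hence $vn(-s)\in B^-U$ exactly when $m\Delta\ne0$. In that case $vn(-s)\in U^-h(t_1,t_2)u'$ with $u'\in U$ and
$$t_1t_2=\frac ms,\qquad t_1^2t_2=\frac\Delta{s^2},\qquad u'_{12}=\frac{H'}m,\qquad u'_{23}=\frac{s\Delta'}\Delta .$$
This gives the element $t$ of \eqref{eq:F}, and $\psi^{-1}(v)\psi(u')=\psi(F)$.

\end{document}
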